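\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NN}{\N^{\N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sbst}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\x}{\times}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\Cp}{C_p}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Products of $\gamma$-sets]{Products of $\gamma$-sets under Martin's Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

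\begin{document}

\begin{abstract}
We prove that the hypothesis $\fp=\fc$, and hence Martin's Axiom, yields two $\gamma$-sets
of reals whose product is not even Hurewicz. Combining the construction with the linear
$\sigma$-additivity of the $\gamma$-property, we determine under this hypothesis all possible
patterns of $\gamma$ and non-$\gamma$ sums in a sequence of $\gamma$-sets, and realize them by
subfields of the real line. We also settle both parts of a problem of Bardyla, Maesano, and
Zdomskyy \cite{BMZ}: Under the Proper Forcing Axiom, a product of two countable
Fr\'echet--Urysohn spaces is always $R$-separable, but it need not be $mH$-separable,
even when the factors are topological groups.
\end{abstract}

\maketitle

\section{Introduction}

Our constructions are organized around the following notion.

\begin{defn}\label{pattern}
Let $X_1,X_2,\dots$ be nonempty $\gamma$-sets. The \emph{pattern} of this sequence is the
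family of all $A\sbst\N$ such that the topological sum
$$\bigsqcup_{i\in A}X_i=\bigcup_{i\in A}\{i\}\x X_i$$
is a $\gamma$-set.
\end{defn}

We recall the terminology. For a space $X$, let $\Omega(X)$ consist of the families $\cU$ of open
sets such that each finite subset of $X$, but not $X$ itself, is contained in a member of $\cU$.
Let $\Gamma(X)$ consist of the infinite families of open sets, none containing $X$,
such that each point of $X$ lies in almost all members. Here and below, \emph{almost all} means
all but finitely many. If $X$ is given as a subspace of another space, we may take the open sets
from the larger space.

The space $X$ has the \emph{$\gamma$-property} of Gerlits and Nagy \cite{GN} if each member of
$\Omega(X)$ has a subfamily in $\Gamma(X)$. A \emph{$\gamma$-set} is a separable metrizable space
with this property. Two weaker properties will be used.
\begin{description}
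\item[$\sone(\Omega,\Omega)$] Given $\cU_1,\cU_2,\dots\in\Omega(X)$, one can choose
$U_n\in\cU_n$ so that $\{U_n:n\in\N\}\in\Omega(X)$.
\item[Hurewicz] Given open covers $\cU_1,\cU_2,\dots$ of $X$, one can choose finite
$\mathcal F_n\sbst\cU_n$ so that each point of $X$ lies in $\bigcup\mathcal F_n$ for almost all $n$.
\end{description}
These three properties belong to the Scheepers Diagram \cite{coc1,coc2}
(see \cite[Figure 1]{OT}), whose weakest member is Menger's property.

A space is \emph{Fr\'echet} (or Fr\'echet--Urysohn) if every point in the closure of a set is the limit
of a sequence from that set. $\Cp(X)$ is the space of continuous real-valued functions on $X$,
with the topology of pointwise convergence. We use the following classical results.

\begin{fact}[\cite{GN,Sakai,coc2}]\label{facts}
For separable metrizable spaces:
\begin{enumerate}
\item The $\gamma$-property and $\sone(\Omega,\Omega)$ pass to closed subspaces, continuous images,
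and finite powers.
\item $\gamma$-sets are Hurewicz and zero-dimensional. In particular, they embed in the Cantor space.
\item The Hurewicz property passes to closed subspaces, and every continuous image of a Hurewicz space
in $\NN$ is bounded with respect to eventual domination.
\item $X$ is a $\gamma$-set if, and only if, $\Cp(X)$ is Fr\'echet.
\end{enumerate}
\end{fact}

By (4), the pattern of $X_1,X_2,\dots$ records which of the products $\prod_{i\in A}\Cp(X_i)$ are
Fr\'echet. For finite $A$, it also records whether $\prod_{i\in A}X_i$ is a $\gamma$-set.

\medskip

We build on two tools from the paper of Orenshtein and Tsaban \cite{OT}. One is the linear
$\sigma$-additivity of the $\gamma$-property. The other is their way of choosing a subcover which
handles a small set of points outright, and handles the remaining points through their traces on a
sequence of intervals.

In Section \ref{LSAsec}, we deduce from linear $\sigma$-additivity that every pattern is determined by
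a simplicial complex.

In Section \ref{MAsec}, we show that if $\fp=\fc$, then every complex occurs, and each missing face is
witnessed by a product that is not Hurewicz. In particular, Martin's Axiom implies that the class of
$\gamma$-sets is not closed under products. This failure was known under the Continuum Hypothesis
\cite{MTZ} and in the Miller model \cite{RZ}.

In Section \ref{FUsec}, we solve the problem of Bardyla, Maesano, and Zdomskyy on products of countable
Fr\'echet spaces under the Proper Forcing Axiom (PFA). The negative part of the solution comes from the
sets of Section \ref{MAsec}. The positive part strengthens a theorem of Barman and Dow \cite{BD12}.
Together, they locate the products of two $\gamma$-sets in the Scheepers Diagram under PFA.

In Section \ref{fieldsec}, linear $\sigma$-additivity is used once more, to turn the examples into
subfields of $\R$.

\subsection{Conventions}
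All spaces are Hausdorff, $\N=\{1,2,\dots\}$, and intervals are intervals of natural numbers.
The power set $P(\N)$ carries the topology of the Cantor space $\{0,1\}^\N$.
We write $a\sbst^*b$ if $a\sm b$ is finite, and $a=^*b$ if $a$ and $b$ differ by a finite set.

The hypothesis $\fp=\fc$ is used in the following form: If a family of fewer than $\fc$ subsets of a
countable set has all its finite intersections infinite, then it has a \emph{pseudointersection},
that is, an infinite set $a$ with $a\sbst^*b$ for each member $b$ of the family.
PFA implies Martin's Axiom, and Martin's Axiom implies $\fp=\fc$. See \cite{Blass} for the cardinals
$\fp$ and $\fb$.

\section{Linear $\sigma$-additivity and patterns}\label{LSAsec}

The next theorem is due to Jordan \cite{Jordan}. A direct proof is given in \cite[Section 2]{OT},
where this kind of preservation is named \emph{linear $\sigma$-additivity}.

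\begin{thm}[Jordan]\label{LSA}
If a space is the union of an increasing sequence of subspaces with the $\gamma$-property,
then it has the $\gamma$-property.
\end{thm}

The following form of it will be convenient.

\begin{lem}\label{sums}
Let $Z$ be a $\gamma$-set. Every countable topological sum of $F_\sigma$ subsets of finite powers
of $Z$ is a $\gamma$-set.
\end{lem}
\begin{proof}
Countable metrizable spaces are $\gamma$-sets, so we may assume that $Z$ is infinite.
A sum of finitely many powers $Z^{k_1},\dots,Z^{k_m}$ embeds as a closed subspace of $Z^{k+1}$, where
$k=\max_jk_j$: Pad the tuples to length $k$ with a fixed point of $Z$, and use $m$ distinct points in the last
coordinate to tell the summands apart. Such a sum is thus a $\gamma$-set. By Theorem \ref{LSA},
so is every countable sum $W$ of finite powers of $Z$.

The space in the statement is an $F_\sigma$ subset of some such $W$. It is therefore an increasing union of
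closed subsets of $W$, and Theorem \ref{LSA} applies again.
\end{proof}

For two factors, the following is recorded in \cite[Corollary 2.2]{MTZ}.

\begin{cor}\label{sumprod}
A sum of finitely many nonempty separable metrizable spaces is a $\gamma$-set if, and only if,
their product is.
\end{cor}
\begin{proof}
The product is a closed subspace of a finite power of the sum. The sum is a continuous image of a sum of
finitely many copies of the product.
\end{proof}

\begin{defn}
A \emph{complex} is a family $\cK$ of finite subsets of $\N$ which contains all singletons and is closed
under taking subsets. For a complex $\cK$, let $\overline{\cK}$ be the family of all $A\sbst\N$ whose
finite subsets all belong to $\cK$.
\end{defn}

\begin{prop}\label{necessary}
Let $\cA$ be the pattern of a sequence of $\gamma$-sets, and $\cK$ be the family of finite members of $\cA$.
Then $\cK$ is a complex, and $\cA=\overline{\cK}$.
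\end{prop}
\begin{proof}
Singletons belong to $\cA$ by assumption. A partial sum is a closed subspace of the whole sum, so $\cA$ is
closed under taking subsets. Thus $\cK$ is a complex and $\cA\sbst\overline{\cK}$.
If $A\in\overline{\cK}$, then the sum over $A$ is the increasing union of the sums over the sets
$A\cap[1,n]$, and $A\in\cA$ by Theorem \ref{LSA}.
\end{proof}

\section{Non-productive $\gamma$-sets from Martin's Axiom}\label{MAsec}

Galvin and Miller \cite{GM} constructed a $\gamma$-set of cardinality $\fc$ from $\fp=\fc$.
Their paper also contains a construction of Todor\v{c}evi\'c, from $\lozenge$, which leads to two
$\gamma$-sets whose product is not a $\gamma$-set. Miller, Tsaban, and Zdomskyy \cite[Theorem 3.2]{MTZ}
proved that the Continuum Hypothesis gives two $\gamma$-sets whose product is not Menger.
Repov\v{s} and Zdomskyy \cite{RZ} found two $\gamma$-sets with a non-Hurewicz product in the Miller model,
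where $\fp=\aleph_1$ as well. Some hypothesis is needed for such results: In Laver's model all
$\gamma$-sets are countable.

The constructions in \cite{GM,MTZ} of non-productive $\gamma$-sets use Aronszajn trees of perfect sets,
and rely on the countability of the intermediate stages. The tower method, on the other hand, has no such
limitation. Orenshtein and Tsaban \cite[Theorem 3.6]{OT} proved that each unbounded tower of cardinality
$\fp$, together with the finite sets, is a $\gamma$-set. But Szewczak and W\l{}udecka \cite{SW} showed that
finite products of these sets are again $\gamma$-sets, and that the product of such a set with an arbitrary
$\gamma$-set is Hurewicz. These results leave the following question unanswered.

\begin{prob}\label{MAprob}
Does Martin's Axiom imply that there are two $\gamma$-sets whose product is not a $\gamma$-set?
\end{prob}

We answer it in the affirmative. In the tower method, a cover is handled by fixing intervals on which all
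later points are eventually empty. We allow a later point two possibilities on each interval: It agrees
there either with an earlier point, or with the point introduced together with the intervals.
As in \cite{MTZ}, the points are read off from partial functions. Unlike there, the functions need only
agree almost everywhere on their common domains, and we never need a function that extends all the previous ones.
This is what permits the construction to pass stages of uncountable cofinality.

\begin{thm}\label{main}
Assume that $\fp=\fc$, and let $\cK$ be a complex. There are nonempty sets $X_1,X_2,\dots\sbst P(\N)$ with
the following properties.
\begin{enumerate}
\item Every union of finitely many elements of $\bigcup_iX_i$ is coinfinite in $\N$.
\item For each $A\in\cK$, the sum $\bigsqcup_{i\in A}X_i$ is a $\gamma$-set.
\item For each finite $A\notin\cK$ and each $g\in\NN$, there are $x_i\in X_i$ ($i\in A$) such that
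$(n,g(n)]\sbst\bigcup_{i\in A}x_i$ for infinitely many $n$.
\end{enumerate}
\end{thm}
\begin{proof}
A \emph{system} of length $\delta$ assigns to each ordinal $\alpha<\delta$ natural numbers
$$l^\alpha_1<r^\alpha_1<l^\alpha_2<r^\alpha_2<\cdots$$
and a function $p_\alpha\colon D_\alpha\to\cK$, where
$$I^\alpha_n=(l^\alpha_n,r^\alpha_n)\quad\text{and}\quad D_\alpha=\bigcup_nI^\alpha_n,$$
in such a way that for all $\beta<\alpha<\delta$:
\begin{enumerate}
\item[(S1)] $l^\alpha_n,r^\alpha_n\notin D_\beta$ for almost all $n$; and
\item[(S2)] $p_\alpha(k)=p_\beta(k)$ for almost all $k\in D_\alpha\cap D_\beta$.
\end{enumerate}
The intervals $I^\alpha_n$ are open, so that the numbers $l^\alpha_n,r^\alpha_n$ never lie in $D_\alpha$.

Given a system, a finite set $F\sbst\delta$, and $i\in\N$, put
\begin{align*}
D_F&=\bigcup_{\beta\in F}D_\beta,\\
x^i_F&=\bigcup_{\beta\in F}\{k\in D_\beta: i\notin p_\beta(k)\}.
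\end{align*}
Each $D_F$ is coinfinite. Indeed, if $F\neq\emptyset$ and $\alpha=\max F$, then
$l^\alpha_n\notin D_F$ for almost all $n$, by (S1). For $\alpha\le\delta$ and $A\sbst\N$, let
\begin{align*}
X_i(\alpha)&=\{x\sbst\N: x=^*x^i_F\text{ for some finite }F\sbst\alpha\},\\
Z_A(\alpha)&=\bigcup_{i\in A}\{i\}\x X_i(\alpha)\sbst\N\x P(\N).
\end{align*}
These sets increase with $\alpha$, and depend only on the part of the system below $\alpha$.

The first lemma describes the two possibilities mentioned above.

\begin{lem}\label{trace}
Consider a system of length $\delta$. Let $\alpha<\delta$, $i\in\N$, and $F\sbst\delta$ be finite.
For almost all $n$, the set $x^i_F\cap I^\alpha_n$ is equal to $x^i_{F\cap\alpha}\cap I^\alpha_n$ or to
$x^i_{\{\alpha\}}\cap I^\alpha_n$.
\end{lem}
\begin{proof}
Let $\beta\in F\sm\alpha$. Only finitely many of the endpoints $l^\beta_j,r^\beta_j$ lie in $D_\alpha$.
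Hence, for almost all $n$, the interval $I^\alpha_n$ contains none of them, and so it is either contained
in $D_\beta$ or disjoint from $D_\beta$.

Let $n$ be so large that this holds for all $\beta\in F\sm\alpha$, and that $p_\beta$ agrees with $p_\alpha$
on $D_\beta\cap I^\alpha_n$ for all $\beta\in F$. The latter condition gives
$$x^i_F\cap I^\alpha_n=x^i_{\{\alpha\}}\cap I^\alpha_n\cap D_F.$$
If $I^\alpha_n\sbst D_\beta$ for some $\beta\in F\sm\alpha$, then this set is
$x^i_{\{\alpha\}}\cap I^\alpha_n$. Otherwise, $I^\alpha_n$ is disjoint from $D_\beta$ for all
$\beta\in F\sm\alpha$, and $x^i_F\cap I^\alpha_n=x^i_{F\cap\alpha}\cap I^\alpha_n$.
\end{proof}

For $i\in\N$, $y\sbst\N$, and a finite interval $I$, write
$$[i,y,I]=\{(i,x)\in\N\x P(\N): x\cap I=y\cap I\}.$$
The second lemma is a version of \cite[Lemma 3.7]{OT} and \cite[Lemma 1.2]{GM}. Those lemmas control the
sets that are empty on an interval, and here other traces are controlled as well.

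\begin{lem}\label{extend}
Consider a system of length $\alpha<\fp$. Let $A\in\cK$ and $g\in\NN$. Let $\cU$ be a countable family of
open subsets of $\N\x P(\N)$, such that each finite subset of $Z_A(\alpha)$ is contained in a member of $\cU$.
Then the system extends to one of length $\alpha+1$, and there are $U_1,U_2,\dots\in\cU$, such that:
\begin{enumerate}
\item[(a)] $g(l^\alpha_n)<r^\alpha_n$ for all $n$;
\item[(b)] $[i,x^i_{\{\alpha\}},I^\alpha_n]\sbst U_n$ for all $i\in A$ and all $n$; and
\item[(c)] for each $i\in A$ and each finite $F\sbst\alpha$, $[i,x^i_F,I^\alpha_n]\sbst U_n$
for almost all $n$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Sigma$ be the set of all quadruples $(l,r,s,U)$ such that $l<r$, $g(l)<r$, $s$ is a function from the
interval $(l,r)$ to $\cK$, $U\in\cU$, and
\begin{equation}\label{own}
\bigl[i,\{k\in(l,r):i\notin s(k)\},(l,r)\bigr]\sbst U\quad\text{for all }i\in A.
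\end{equation}
The set $\Sigma$ is countable. For a finite $F\sbst\alpha$ and $m\in\N$, let $\Sigma(F,m)$ be the set of all
$(l,r,s,U)\in\Sigma$ such that:
\begin{enumerate}
\item[(i)] $l>m$ and $l,r\notin D_F$;
\item[(ii)] $s(k)=p_\beta(k)$ whenever $\beta\in F$ and $k\in D_\beta\cap(l,r)$; and
\item[(iii)] $[i,x^i_E,(l,r)]\sbst U$ for all $i\in A$ and all $E\sbst F$.
\end{enumerate}

We show that $\Sigma(F,m)\neq\emptyset$. As $D_F$ is coinfinite, there is $l>m$ outside $D_F$, so large that
any two of the functions $p_\beta$ ($\beta\in F$) agree at all points above $l$ where both are defined.
The set
$$H=\bigl\{\bigl(i,\ t\cup(x^i_E\sm[1,l])\bigr): i\in A,\ E\sbst F,\ t\sbst[1,l]\bigr\}$$
is a finite subset of $Z_A(\alpha)$. Take $U\in\cU$ with $H\sbst U$. Since $U$ is open, we have
$[i,y,[1,r)]\sbst U$ for all $(i,y)\in H$, once $r$ is large enough. Fix such an $r$ with
$r>\max\{l,g(l)\}$ and $r\notin D_F$. Then (i) holds. As $t$ ranges over all subsets of $[1,l]$, (iii)
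holds too. For $k\in(l,r)$, define
$$s(k)=\begin{cases}
p_\beta(k) & \text{if }\beta\in F\text{ and }k\in D_\beta,\\
A & \text{if }k\notin D_F.
\end{cases}$$
By the choice of $l$, the function $s$ is well defined, and it satisfies (ii). Its values are in $\cK$
because $A\in\cK$. For $i\in A$,
$$\{k\in(l,r):i\notin s(k)\}=x^i_F\cap(l,r),$$
so \eqref{own} is the case $E=F$ of (iii). Thus $(l,r,s,U)\in\Sigma(F,m)$.

The sets $\Sigma(F,m)$ decrease as $F$ and $m$ increase. Each of them contains quadruples with arbitrarily
large $l$, and is therefore infinite. There are fewer than $\fp$ such sets, so they have a pseudointersection
$\Sigma'\sbst\Sigma$. For each $m$, almost all members of $\Sigma'$ have $l>m$. We can thus choose
$$(l^\alpha_n,r^\alpha_n,s_n,U_n)\in\Sigma'\qquad(n\in\N)$$
with $r^\alpha_n<l^\alpha_{n+1}$ for all $n$. Let $p_\alpha=\bigcup_ns_n$.

For each finite $F\sbst\alpha$, almost all of the chosen quadruples lie in $\Sigma(F,1)$.
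Hence (i), (ii), and (iii) give (S1), (S2), and (c), respectively.
Conditions (a) and (b) hold by the definition of $\Sigma$.
\end{proof}

Let $(A_\alpha,\cU_\alpha,g_\alpha)$, $\alpha<\fc$, list all triples in which $A_\alpha\in\cK$,
$\cU_\alpha$ is a countable family of open subsets of $\N\x P(\N)$, and $g_\alpha\in\NN$.
We construct a system of length $\fc$ by recursion. Conditions (S1) and (S2) concern pairs of indices, and
so they persist at limits. At stage $\alpha$, if each finite subset of $Z_{A_\alpha}(\alpha)$ is contained in a
member of $\cU_\alpha$, apply Lemma \ref{extend} to $A_\alpha$, $g_\alpha$, and $\cU_\alpha$.
If not, apply it to $A_\alpha$, $g_\alpha$, and the family $\{\N\x P(\N)\}$.
Put $X_i=X_i(\fc)$. This set contains all finite subsets of $\N$.

\smallskip
(1) A union of finitely many elements of $\bigcup_iX_i$ is almost contained in some $D_F$.

\smallskip
(2) Let $A\in\cK$, $Z=Z_A(\fc)$, and $\cU\in\Omega(Z)$. All finite powers of $Z$ are Lindel\"of, so we may assume that
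$\cU$ is a countable family of open subsets of $\N\x P(\N)$. Take $\alpha$ with $A_\alpha=A$ and
$\cU_\alpha=\cU$. Since $Z_A(\alpha)\sbst Z$, the family $\cU$ was used at stage $\alpha$.
Let $U_1,U_2,\dots\in\cU$ be the sets obtained there.

Let $(i,x)\in Z$, and take a finite $F\sbst\fc$ with $x=^*x^i_F$. By Lemma \ref{trace}, for almost all $n$,
$$(i,x)\in[i,x^i_{F\cap\alpha},I^\alpha_n]\cup[i,x^i_{\{\alpha\}},I^\alpha_n].$$
By (b) and (c), $(i,x)\in U_n$ for almost all $n$. No member of $\cU$ contains $Z$, so no set occurs
infinitely often in the sequence $U_1,U_2,\dots$. Thus $\{U_n:n\in\N\}\in\Gamma(Z)$.

\smallskip
(3) Let $A\notin\cK$ be finite, take $\alpha$ with $g_\alpha=g$, and let $x_i=x^i_{\{\alpha\}}$ for $i\in A$.
For each $k\in D_\alpha$ we have $A\not\sbst p_\alpha(k)$, because $p_\alpha(k)\in\cK$ and $\cK$ is closed
under taking subsets. Therefore $\bigcup_{i\in A}x_i=D_\alpha$. By (a), this set contains
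$(l^\alpha_n,g(l^\alpha_n)]$ for all $n$.
\end{proof}

\begin{cor}\label{nonH}
The sets $X_1,X_2,\dots$ of Theorem \ref{main} are $\gamma$-sets with pattern $\overline{\cK}$.
For each finite $A\notin\cK$, the product $\prod_{i\in A}X_i$ is not Hurewicz.
\end{cor}
\begin{proof}
Each $X_i$ is a $\gamma$-set by (2), since $\{i\}\in\cK$. Let $A\notin\cK$ be finite. By (1), the formula
$$\Psi\bigl((x_i)_{i\in A}\bigr)(n)=\min\Bigl\{k>n:k\notin\bigcup_{i\in A}x_i\Bigr\}$$
defines a continuous map $\Psi\colon\prod_{i\in A}X_i\to\NN$. By (3), its image is unbounded.
So the product is not Hurewicz, and by Corollary \ref{sumprod}, $A$ is not in the pattern.
Together with (2), this shows that the finite members of the pattern are exactly the members of $\cK$.
Now use Proposition \ref{necessary}.
\end{proof}

Taking for $\cK$ the sets of cardinality at most $m$, we obtain the following.
The case $m=1$ solves Problem \ref{MAprob}.

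\begin{cor}\label{two}
Assume that $\fp=\fc$. For each $m\ge1$, there are $m+1$ $\gamma$-sets such that the product of any $m$ of them
is a $\gamma$-set, while the product of all of them is not Hurewicz.\qed
\end{cor}

Thus, under this hypothesis, the restriction imposed in Proposition \ref{necessary} is the only one.

\begin{cor}
Assume that $\fp=\fc$. A family $\cA\sbst P(\N)$ is the pattern of a sequence of $\gamma$-sets if, and only if,
$\cA=\overline{\cK}$ for some complex $\cK$.\qed
\end{cor}

\begin{rem}
The theorem of Orenshtein and Tsaban on towers needs only $\fp=\fb$. Our proof lists all countable open covers,
and we make no claim under that weaker hypothesis.
\end{rem}

\section{Products of countable Fr\'echet spaces}\label{FUsec}

Consider the following selective versions of separability (see \cite{GS,BMZ}). A space is:
\begin{description}
\item[$M$-separable] if for all dense sets $E_1,E_2,\dots$ there are finite $F_n\sbst E_n$ with a dense union;
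\item[$R$-separable] if for all dense sets $E_1,E_2,\dots$ there are points $e_n\in E_n$ which form a dense set;
\item[$mH$-separable] if for all dense sets $E_1\supseteq E_2\supseteq\cdots$ there are finite $F_n\sbst E_n$
such that each nonempty open set meets almost all $F_n$.
\end{description}
By results of Gruenhage and Sakai \cite{GS}, countable Fr\'echet spaces have all three properties.

Products are more delicate. Barman and Dow proved that the product of two countable Fr\'echet spaces may fail
to be $M$-separable under the Continuum Hypothesis \cite{BD11}, but is always $M$-separable under PFA \cite{BD12}.
Bardyla, Maesano, and Zdomskyy \cite{BMZ} showed that Martin's Axiom with $\fc>\aleph_1$ does not suffice for the
latter result, and Dow \cite{Dow} obtained further examples in models of Martin's Axiom with special gaps.
It is observed in \cite{BMZ} that the proof of Barman and Dow gives $R$-separability for \emph{decreasing}
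sequences of dense sets, and the following is asked.

\begin{prob}[{Bardyla--Maesano--Zdomskyy \cite[Question 1.6]{BMZ}}]\label{BMZprob}
Assume PFA. Must the product of two countable Fr\'echet spaces be $mH$-separable? Must it be $R$-separable?
\end{prob}

We show that the first answer is negative and the second is positive.

For $X\sbst P(\N)$, let $G(X)$ be the family of all sets $C\cap X$, where $C$ is clopen in $P(\N)$.
Identifying sets with their characteristic functions, we view $G(X)$ as a subspace of $\Cp(X)$. A basic open
subset of $G(X)$ prescribes, for finitely many points of $X$, whether they belong to the set.
With symmetric difference, $G(X)$ is a countable topological group. By Fact \ref{facts}(4), it is Fr\'echet
whenever $X$ is a $\gamma$-set.

\begin{thm}\label{mH}
Assume that $\fp=\fc$, and let $\cK$ be a complex. There are countable topological groups $G_1,G_2,\dots$ such that
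$\prod_{i\in A}G_i$ is Fr\'echet for each $A\in\overline{\cK}$, and is not $mH$-separable for any finite
$A\notin\cK$.

In particular, PFA implies that there are two countable Fr\'echet groups whose product is not $mH$-separable.
\end{thm}
\begin{proof}
Let $G_i=G(X_i)$, with $X_i$ as in Theorem \ref{main}. The group $\prod_{i\in A}G_i$ is a subspace of
$\Cp(\bigsqcup_{i\in A}X_i)$. For $A\in\overline{\cK}$, it is Fr\'echet by Corollary \ref{nonH}.

Let $A\notin\cK$ be finite, and $G=\prod_{i\in A}G_i$. Say that $(C_i)_{i\in A}\in G$ \emph{omits} a number $k$ if
$k\notin x$ for all $x\in\bigcup_{i\in A}C_i$. Let $E_n$ be the set of all elements of $G$ that omit some $k>n$.
Clearly $E_1\supseteq E_2\supseteq\cdots$.

Each $E_n$ is dense. To see this, let $P_i,Q_i$ be disjoint finite subsets of $X_i$, for $i\in A$.
By Theorem \ref{main}(1), there is $k>n$ which belongs to no element of $\bigcup_{i\in A}P_i$.
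For each $i\in A$, choose $C_i\in G_i$ with
$$P_i\sbst C_i\sbst\{x\in X_i:k\notin x\}\sm Q_i.$$
Then $(C_i)_{i\in A}$ lies in $E_n$ and in the basic open set determined by the sets $P_i,Q_i$.

Now let $F_n\sbst E_n$ be finite, for each $n$. Choose $g\in\NN$ such that each element of $F_n$ omits some
number in $(n,g(n)]$. Take $x_i\in X_i$ ($i\in A$) as in Theorem \ref{main}(3). The set
$$\{(C_i)_{i\in A}\in G: x_i\in C_i\text{ for all }i\in A\}$$
is open and nonempty. Its elements omit no number in $\bigcup_{i\in A}x_i$, and so it is disjoint from $F_n$
whenever $(n,g(n)]\sbst\bigcup_{i\in A}x_i$. This happens for infinitely many $n$.
\end{proof}

We turn to the second question. An \emph{open graph} on a space $S$ is a symmetric irreflexive relation which is
open in $S\x S$. A subset of $S$ is a \emph{clique} if any two of its points are adjacent, and is
\emph{independent} if no two are. We use the following ZFC result, which is the content of the proof
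that PFA implies the Open Coloring Axiom \cite[Theorem 4.4 and Section 8]{Tod}.

\begin{thm}[Todor\v{c}evi\'c]\label{Tod}
Consider an open graph on a separable metrizable space $S$. If $S$ is not a union of countably many independent
sets, then there is a proper poset which forces that $S$ contains an uncountable clique.
\end{thm}

Our proof follows the plan of Barman and Dow \cite{BD12}: One shows that two families of convergent sequences
cannot be separated by countably many sets, and obtains an uncountable witness to this.
The additional step is to add a Cohen generic selection first, and to look for the witness inside this selection.

\begin{thm}\label{Rsep}
Assume PFA. The product of any two countable Fr\'echet spaces is $R$-separable.
\end{thm}
\begin{proof}
Let $X$ and $Y$ be countable Fr\'echet spaces. Fix a point $(x,y)\in X\x Y$ and dense sets
$E_1,E_2,\dots\sbst X\x Y$. We will find $e_n\in E_n$ such that $(x,y)$ is in the closure of $\{e_n:n\in\N\}$.
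This suffices, since a given sequence of dense sets can be split into infinite subsequences, one for each point of
$X\x Y$.

Let $M=\{(n,u,v):n\in\N,\ (u,v)\in E_n\}$. The elements of $M$ with first coordinate $n$ form its $n$-th
\emph{column}. A \emph{partial selector} is a subset of $M$ with at most one element in each column, and a
\emph{selector} has exactly one. Let $S\sbst P(M)\x P(M)$ be the set of all pairs $(a,b)$ of disjoint infinite
partial selectors such that:
\begin{itemize}
\item for each neighborhood $U$ of $x$, we have $u\in U$ for almost all $(n,u,v)\in a$; and
\item for each neighborhood $V$ of $y$, we have $v\in V$ for almost all $(n,u,v)\in b$.
\end{itemize}
Say that a set $R\sbst M$ \emph{separates} $(a,b)$ if $a\sbst R$ and $b\cap R$ is finite.

\begin{lem}\label{nosep}
For all $R_1,R_2,\dots\sbst M$, some element of $S$ is separated by no $R_j$.
\end{lem}
\begin{proof}
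If $x$ is isolated, let $x_n=x$ for all $n$. Otherwise, choose a sequence of points $x_n\neq x$ converging to $x$.
Choose $y_n$ for $y$ in the same way.

For $T\sbst M$, let $T(n)=\{(u,v):(n,u,v)\in T\}$. Call $T$ \emph{large} if $(x_n,y_n)$ is in the closure of $T(n)$
for infinitely many $n$. The set $M$ is large, and if a large set is split into two parts, then one of them is large.
Hence there are large sets $T_1\supseteq T_2\supseteq\cdots$ such that each $T_j$ is either contained in $R_j$ or
disjoint from $R_j$. Choose $n_1<n_2<\cdots$ with $(x_{n_j},y_{n_j})$ in the closure of $T_j(n_j)$.
Let $B_j$ be the projection of $T_j(n_j)$ to $X$. Then $x_{n_j}\in\overline{B_j}$.

We claim that there are an infinite $J\sbst\N$ and points $u_j\in B_j$ ($j\in J$) converging to $x$.
If $x$ is isolated, then $x\in B_j$ for all $j$, and this is clear. Otherwise, take open sets $O_j\ni x_{n_j}$ with
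$x\notin\overline{O_j}$. The closure of $\bigcup_j(B_j\cap O_j)$ contains all points $x_{n_j}$, and hence contains $x$.
As $X$ is Fr\'echet, some sequence in this union converges to $x$. Each $O_j$ contains only finitely many terms of
the sequence, so a subsequence is as claimed.

For $j\in J$, choose $v_j$ with $(u_j,v_j)\in T_j(n_j)$, and let $a=\{(n_j,u_j,v_j):j\in J\}$.
This is an infinite partial selector, it satisfies the requirement on $a$ in the definition of $S$, and
$a\sbst^*T_j$ for all $j$. Working in $Y$, we similarly obtain an infinite partial selector $b$ which satisfies the
requirement on $b$, with $b\sbst^*T_j$ for all $j$. After passing to infinite subsets, $a$ and $b$ are disjoint,
and so $(a,b)\in S$.

If $T_j\sbst R_j$, then $b\cap R_j$ is infinite. If $T_j\cap R_j=\emptyset$, then $a\not\sbst R_j$.
\end{proof}

Given a selector $f$, declare two elements $(a,b),(a',b')$ of $S$ to be \emph{$f$-adjacent} if
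$$f\cap\bigl((a\cap b')\cup(a'\cap b)\bigr)\neq\emptyset.$$
This is an open graph on $S$, where $P(M)$ has the Cantor space topology.
Let $\mathbb C$ be the countable poset of finite partial selectors, ordered by reverse inclusion, and let $\dot f$
name the generic selector. In forcing extensions, $S$ continues to denote the ground model set.

\begin{lem}\label{cohen}
$\mathbb C$ forces that $S$ is not a union of countably many sets which are independent for $\dot f$-adjacency.
\end{lem}
\begin{proof}
Suppose that $q_0$ forces that $S=\bigcup_j\dot S_j$, with each $\dot S_j$ independent.
For $q\in\mathbb C$ with $q\supseteq q_0$, and $j\in\N$, let
\begin{align*}
S_{q,j}&=\{(a,b)\in S: q\Vdash(a,b)\in\dot S_j\},\\
R_{q,j}&=\bigcup\{a:(a,b)\in S_{q,j}\text{ for some }b\}.
\end{align*}
The countably many sets $S_{q,j}$ cover $S$. We show that $R_{q,j}$ separates each $(a,b)\in S_{q,j}$,
in contradiction to Lemma \ref{nosep}.

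Clearly $a\sbst R_{q,j}$. Let $w\in b\cap R_{q,j}$, and take $(a',b')\in S_{q,j}$ with $w\in a'$.
If $q$ did not meet the column of $w$, then $q\cup\{w\}$ would be a condition forcing that $(a,b)$ and $(a',b')$
are adjacent members of $\dot S_j$. Thus $b\cap R_{q,j}$ lies in the finitely many columns met by $q$.
As $b$ is a partial selector, $b\cap R_{q,j}$ is finite.
\end{proof}

By Lemma \ref{cohen}, and Theorem \ref{Tod} applied in the extension by $\mathbb C$, there is a $\mathbb C$-name
$\dot{\mathbb P}$ for a proper poset adding an uncountable clique for $\dot f$-adjacency.
The iteration $\mathbb C*\dot{\mathbb P}$ is proper. Fix names $(\dot a_\xi,\dot b_\xi)$, $\xi<\omega_1$, for
distinct members of the clique. By PFA, some filter meets the following $\aleph_1$ dense sets:
\begin{itemize}
\item for each $n$, the conditions deciding the element of $\dot f$ in the $n$-th column;
\item for each $\xi$, the conditions deciding which element of $S$ is $(\dot a_\xi,\dot b_\xi)$; and
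\item for all $\xi\neq\eta$, the conditions forcing a specific element of $M$ into
$\dot f\cap((\dot a_\xi\cap\dot b_\eta)\cup(\dot a_\eta\cap\dot b_\xi))$.
\end{itemize}
This filter determines, in the ground model, a selector $f$ and pairwise $f$-adjacent elements
$(a_\xi,b_\xi)\in S$, $\xi<\omega_1$. Let $e_n\in E_n$ be the point selected by $f$ in the $n$-th column.

Let $U$ and $V$ be neighborhoods of $x$ and $y$. For each $\xi$, the sets
$$a^*_\xi=\{(n,u,v)\in a_\xi:u\notin U\}\quad\text{and}\quad b^*_\xi=\{(n,u,v)\in b_\xi:v\notin V\}$$
are finite subsets of the countable set $M$. Hence there are $\xi\neq\eta$ with $a^*_\xi=a^*_\eta$ and
$b^*_\xi=b^*_\eta$. Interchanging $\xi$ and $\eta$ if necessary, we find $w=(n,u,v)\in f\cap a_\xi\cap b_\eta$.
Since $w\in b_\eta$, we have $w\notin a_\eta$. So $w\notin a^*_\eta=a^*_\xi$, and $u\in U$.
Since $w\in a_\xi$, we have $w\notin b_\xi$. So $w\notin b^*_\xi=b^*_\eta$, and $v\in V$.
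Thus $e_n=(u,v)\in U\x V$.
\end{proof}

Theorems \ref{mH} and \ref{Rsep} solve Problem \ref{BMZprob}. The second of them also shows that the failure of
the Hurewicz property in Corollary \ref{two} is, for two factors, the most that Martin's Axiom can provide.

\begin{cor}\label{diagram}
Assume PFA. Every product of two $\gamma$-sets satisfies $\sone(\Omega,\Omega)$, and some product of two
$\gamma$-sets is not Hurewicz.
\end{cor}
\begin{proof}
The second assertion is contained in Corollary \ref{two}. For the first, let $X,Y\sbst P(\N)$ be $\gamma$-sets,
and $\cU_1,\cU_2,\dots\in\Omega(X\sqcup Y)$. Let $E_n$ be the set of all $(C,C')\in G(X)\x G(Y)$ such that
$C\sqcup C'$ is contained in a member of $\cU_n$.

The set $E_n$ is dense. Indeed, given disjoint finite sets $P,Q\sbst X\sqcup Y$, take $U\in\cU_n$ containing $P$,
and surround the points of $P$ by basic clopen sets contained in $U\sm Q$.
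By Theorem \ref{Rsep}, there are $(C_n,C'_n)\in E_n$ which form a dense set. Choose $U_n\in\cU_n$ containing
$C_n\sqcup C'_n$. By density, each finite subset of $X\sqcup Y$ is contained in some $C_n\sqcup C'_n$, and so in
some $U_n$.

Thus $X\sqcup Y$ satisfies $\sone(\Omega,\Omega)$. So does $X\x Y$, a closed subspace of its square.
\end{proof}

Three of the eleven properties in the Scheepers Diagram imply the Hurewicz property: The $\gamma$-property,
$\sone(\Gamma,\Gamma)$, and the Hurewicz property itself. The other eight follow from $\sone(\Omega,\Omega)$.
Under PFA, then, these three are exactly the ones that can fail for a product of two $\gamma$-sets.

\section{Subfields of the real line}\label{fieldsec}

Orenshtein and Tsaban \cite[Section 5]{OT} used linear $\sigma$-additivity to pass from a $\gamma$-set to the group it
generates. The same argument applies to fields, and to several sets at once. To keep the original sets closed in the
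generated fields, we place them in an algebraically independent Cantor set, as was done by Tsaban and Zdomskyy
\cite{TZ} for related covering properties.

\begin{thm}\label{fields}
Assume that $\fp=\fc$, and let $\cK$ be a complex. There are subfields $K_1,K_2,\dots$ of $\R$ which are
$\gamma$-sets, have pattern $\overline{\cK}$, and are such that $\prod_{i\in A}K_i$ is not Hurewicz for any finite
$A\notin\cK$.
\end{thm}
\begin{proof}
There is a Cantor set $C\sbst\R$ which is algebraically independent over $\Q$ \cite{Myc}. Identify $P(\N)$ with $C$
by a homeomorphism. Take $X_1,X_2,\dots\sbst C$ as in Theorem \ref{main}, and let $K_i=\Q(X_i)$.

By algebraic independence, $K_i\cap C=X_i$, and so $X_i$ is closed in $K_i$. If $A\notin\cK$ is finite, then by
Corollary \ref{nonH} the product $\prod_{i\in A}K_i$ has a closed subspace which is not Hurewicz.
Hence this product is not Hurewicz, and $\bigsqcup_{i\in A}K_i$ is not a $\gamma$-set.

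Let $A\in\cK$, so that $Z=\bigsqcup_{i\in A}X_i$ is a $\gamma$-set. For $i\in A$, $k\in\N$, and polynomials
$P,Q\in\Q[t_1,\dots,t_k]$, the set
$$W_{i,k,P,Q}=\{\bar x\in X_i^k:Q(\bar x)\neq0\}$$
may be viewed as an open, and hence $F_\sigma$, subset of $Z^k$. The map
$\bar x\mapsto(i,P(\bar x)/Q(\bar x))$ is continuous on it. Together, these countably many maps send the sum of the
sets $W_{i,k,P,Q}$ continuously onto $\bigsqcup_{i\in A}K_i$. By Lemma \ref{sums}, the latter space is a $\gamma$-set.

In particular, each $K_i$ is a $\gamma$-set. By Proposition \ref{necessary}, the pattern is $\overline{\cK}$.
\end{proof}

\begin{cor}
Martin's Axiom implies that there are two subfields of $\R$ which are $\gamma$-sets, and whose product is not
Hurewicz.\qed
\end{cor}

\begin{thebibliography}{99}

\bibitem{BMZ}
S. Bardyla, F. Maesano, and L. Zdomskyy,
\emph{Selective separability properties of Fr\'echet--Urysohn spaces and their products},
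arXiv:2305.17059.

\bibitem{BD11}
D. Barman and A. Dow, \emph{Selective separability and $\mathrm{SS}^+$},
Topology Proceedings \textbf{37} (2011), 181--204.

\bibitem{BD12}
D. Barman and A. Dow, \emph{Proper forcing axiom and selective separability},
Topology and its Applications \textbf{159} (2012), 806--813.

\bibitem{Blass}
A. Blass, \emph{Combinatorial cardinal characteristics of the continuum},
in: \textbf{Handbook of Set Theory} (M. Foreman and A. Kanamori, eds.), Springer, 2010, 395--489.

\bibitem{Dow}
A. Dow, \emph{Not OCA and products of Fr\'echet spaces}, preprint,
\texttt{https://webpages.charlotte.edu/adow/notOCA.pdf}.

\bibitem{GM}
F. Galvin and A. Miller, \emph{$\gamma$-sets and other singular sets of real numbers},
Topology and its Applications \textbf{17} (1984), 145--155.

\bibitem{GN}
J. Gerlits and Zs. Nagy, \emph{Some properties of $C(X)$, I},
Topology and its Applications \textbf{14} (1982), 151--161.

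\bibitem{GS}
G. Gruenhage and M. Sakai, \emph{Selective separability and its variations},
Topology and its Applications \textbf{158} (2011), 1352--1359.

\bibitem{Jordan}
F. Jordan, \emph{There are no hereditary productive $\gamma$-spaces},
Topology and its Applications \textbf{155} (2008), 1786--1791.

\bibitem{coc2}
W. Just, A. Miller, M. Scheepers, and P. Szeptycki, \emph{The combinatorics of open covers II},
Topology and its Applications \textbf{73} (1996), 241--266.

\bibitem{MTZ}
A. Miller, B. Tsaban, and L. Zdomskyy,
\emph{Selective covering properties of product spaces, II: $\gamma$ spaces},
Transactions of the American Mathematical Society \textbf{368} (2016), 2865--2889.

\bibitem{Myc}
J. Mycielski, \emph{Independent sets in topological algebras},
Fundamenta Mathematicae \textbf{55} (1964), 139--147.

\bibitem{OT}
T. Orenshtein and B. Tsaban, \emph{Linear $\sigma$-additivity and some applications},
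Transactions of the American Mathematical Society \textbf{363} (2011), 3621--3637.

\bibitem{RZ}
D. Repov\v{s} and L. Zdomskyy, \emph{Preservation of $\gamma$-spaces and covering properties of products},
Proceedings of the American Mathematical Society \textbf{147} (2019), 4979--4985.

\bibitem{Sakai}
M. Sakai, \emph{Property $C''$ and function spaces},
Proceedings of the American Mathematical Society \textbf{104} (1988), 917--919.

\bibitem{coc1}
M. Scheepers, \emph{Combinatorics of open covers I: Ramsey theory},
Topology and its Applications \textbf{69} (1996), 31--62.

\bibitem{SW}
P. Szewczak and M. W\l{}udecka, \emph{Unbounded towers and products},
Annals of Pure and Applied Logic \textbf{172} (2021), 102900.

\bibitem{Tod}
S. Todor\v{c}evi\'c, \textbf{Partition Problems in Topology},
Contemporary Mathematics 84, American Mathematical Society, 1989.

\bibitem{TZ}
B. Tsaban and L. Zdomskyy, \emph{Scales, fields, and a problem of Hurewicz},
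Journal of the European Mathematical Society \textbf{10} (2008), 837--866.

\end{thebibliography}

\end{document}
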